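\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}_1}
\newcommand{\ep}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\Hb}{\overline{H}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\par\nobreak\noindent\ignorespaces}

\title[Homogenization of the Peierls-Nabarro model]{A short proof of the homogenization\\ of the Peierls-Nabarro model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Monneau and Patrizi on the homogenization of the Peierls-Nabarro model, in every dimension and under the original assumptions. We compare the oscillating solution with the solution of the cell problem during a fixed number of periods only. The proof needs no additional space variable, no twisted or approximate correctors, and no regularity estimate.
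\end{abstract}

\maketitle

\section{Introduction}

The Peierls-Nabarro model represents the dislocations in a slip plane of a crystal as the transition layers of a phase field. Monneau and Patrizi \cite{mp} proved that, at large scales and for many dislocations, this model is governed by a non-local Hamilton-Jacobi equation, which plays the role of a plastic flow rule. The mechanical background is given in \cite[Section 2]{mp}. Our purpose is to derive their result from the comparison principle by a direct argument.

\subsection{Setting of the problem}

For $\ep>0$ and $N\ge1$, the phase field solves
\begin{equation}\label{uep}
\begin{cases}
\p_t u^\ep=\I[u^\ep(t,\cdot)]-W'\left(\frac{u^\ep}{\ep}\right)+\sigma\left(\frac t\ep,\frac x\ep\right)&\text{in }\R^+\times\R^N,\\
u^\ep(0,x)=u_0(x)&\text{on }\R^N.
\end{cases}
\end{equation}
The operator $\I$ acts on bounded $C^2$ functions by $\I[U](x)=\I^{1,r}[U,x]+\I^{2,r}[U,x]$, where $r>0$ is arbitrary and
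\begin{align*}
\I^{1,r}[U,x]&=\int_{|z|\le r}\big(U(x+z)-U(x)-\nabla U(x)\cdot z\big)\,\mu(dz),\\
\I^{2,r}[U,x]&=\int_{|z|>r}\big(U(x+z)-U(x)\big)\,\mu(dz),\qquad
\mu(dz)=g\Big(\frac z{|z|}\Big)\frac{dz}{|z|^{N+1}}.
\end{align*}
The assumptions are those of \cite{mp}:
\begin{itemize}
\item[(H1)] $g$ is continuous, positive and even on $\mathbf S^{N-1}$;
\item[(H2)] $W\in C^{1,1}(\R)$ is $1$-periodic;
\item[(H3)] $\sigma$ is Lipschitz continuous, $1$-periodic in time and $\Z^N$-periodic in space;
\item[(H4)] $u_0\in W^{2,\infty}(\R^N)$.
\end{itemize}
The limit problem has the form
\begin{equation}\label{ueff}
\begin{cases}
\p_t u=\Hb(\nabla_x u,\I[u(t,\cdot)])&\text{in }\R^+\times\R^N,\\
u(0,x)=u_0(x)&\text{on }\R^N.
\end{cases}
\end{equation}

\subsection{Main results}

The effective Hamiltonian $\Hb$ is the long-time speed in the following cell problem, where $p\in\R^N$ and $L\in\R$:
\begin{equation}\label{w}
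\begin{cases}
\p_\tau w=\I[w(\tau,\cdot)]+L-W'(w+p\cdot y)+\sigma(\tau,y)&\text{in }\R^+\times\R^N,\\
w(0,y)=0&\text{on }\R^N.
\end{cases}
\end{equation}

\begin{thm}[Ergodicity]\label{ergodic}
Assume (H1)--(H3). For every $(p,L)$, problem \eqref{w} has a unique viscosity solution $w_{p,L}\in C_b(\R^+\times\R^N)$. There are a unique number $\Hb(p,L)$, and a constant $C_0$ independent of $(p,L)$, such that
\begin{equation}\label{erg}
|w_{p,L}(\tau,y)-\Hb(p,L)\tau|\le C_0\qquad\text{for all }\tau\ge0,\ y\in\R^N.
\end{equation}
In particular $w_{p,L}(\tau,\cdot)/\tau\to\Hb(p,L)$ uniformly as $\tau\to+\infty$. The function $\Hb$ is continuous, and it is non-decreasing in $L$.
\end{thm}

\begin{thm}[Convergence]\label{convergence}
Assume (H1)--(H4). As $\ep\to0$, the solution $u^\ep$ of \eqref{uep} converges locally uniformly to the unique viscosity solution $u^0$ of \eqref{ueff}, with $\Hb$ given by Theorem \ref{ergodic}.
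\end{thm}

Both statements are due to Monneau and Patrizi \cite[Theorems 1.1 and 1.2, Proposition 6.4]{mp}; our contribution is the proof. We quote only the standard well-posedness results in Propositions \ref{comp} and \ref{compeff}. They come from earlier literature, and \cite{mp} relies on them too.

\subsection{Brief review of the literature}

Periodic homogenization of Hamilton-Jacobi equations goes back to Lions, Papanicolaou and Varadhan \cite{lpv}, who read off the effective Hamiltonian from solutions with affine data. Convergence is usually proved by the perturbed test function method of Evans \cite{e}. For equations that are periodic in $u^\ep/\ep$, Imbert and Monneau \cite{im} adapted this method by adding a space variable and twisting the correctors. Barles \cite{b} gave another approach for local first order equations, and Imbert, Monneau and Rouy \cite{imr} treated non-local equations with non-singular kernels. More recent works on local equations include \cite{mnt}, for convex Hamiltonians, and \cite{jin}, for a class of viscous equations.

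The proof in \cite{mp} follows \cite{im,imr}, but the singular kernel requires correctors that are smooth in the added variable. Their construction involves a modified cell problem with its own comparison principle and Lipschitz bound (Propositions 6.2 and 6.3 there), a H\"older estimate (Proposition 4.7) and a mollification (Section 7). The operator must then be estimated on the twisted test function (Lemma 5.5). Patrizi and Valdinoci \cite{pv} use the same construction for operators of other orders, and we know of no other proof of Theorem \ref{convergence}. None of these steps is needed below.

Our argument combines two known ideas. The first is the proof by Barles and Souganidis \cite{bs} that monotone, stable and consistent schemes converge. Here the scheme is the exact flow of \eqref{uep} over a time of order $\ep$. The second is to compare with a frozen problem on a short time step, at the cost of $O(\ep)$ per step. Ibrahim and Monneau \cite{ibm} did this for scalar ordinary differential equations, and theirs is the closest argument we know.

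For Theorem \ref{ergodic}, the use of integer translations and the fact that long jumps damp oscillations are taken from \cite{imr,mp}. We shorten the oscillation estimate by bounding $\mu$ from below on one cube, as in Doeblin's condition for Markov chains. The speed is then obtained by the classical argument for rotation numbers.

\subsection{Organization of the paper}

Section \ref{secstrat} outlines the method. Section \ref{secvisc} recalls the facts we need on viscosity solutions and proves a stability property of \eqref{w}. In Section \ref{secconv} we deduce Theorem \ref{convergence} from Theorem \ref{ergodic}, which is proved independently in Section \ref{secerg}. A standard lemma on test functions is proved in the Appendix.

\subsection{Notations}

We write $\R^+=[0,+\infty)$; equations are understood for positive times. We set $B_r=\{|x|<r\}$, $Q_{\rho,r}(t,x)=(t-\rho,t+\rho)\times(x+B_r)$ and
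\[
K=\|W'\|_\infty+\|\sigma\|_\infty,\qquad \Lambda=\|W''\|_\infty.
\]
The classes $USC_b$, $LSC_b$ and $C_b$ consist of the upper semicontinuous, lower semicontinuous and continuous functions on $\R^+\times\R^N$ that are bounded on each strip $[0,T]\times\R^N$. We abbreviate $\I[u(t,\cdot)]$ to $\I[u]$.

\section{Strategies of the main proofs}\label{secstrat}

\subsection{Strategy for the convergence}

Suppose that a smooth function $\phi$ touches $u^\ep$ from above at some point, and let $p=\nabla_x\phi$ and $L=\I[\phi]$ there. We go back about $n$ periods in time, subtract the profile of $\phi$ at that earlier time, and pass to microscopic variables. The resulting function starts below $0$ and reaches a height close to $n\,\p_t\phi$. It solves an equation that tends to the one in \eqref{w} as $\ep\to0$. Comparing it with $w_{p,L}$ gives
\[
n\,\p_t\phi\le n\,\Hb(p,L)+O(1)+C_n\,o_\ep(1).
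\]
The term $O(1)$ comes from \eqref{erg} and from rounding to integers, and does not depend on $n$. The factor $C_n$ grows exponentially with $n$, because $W'$ is not monotone. This does no harm, since we let $\ep\to0$ first and $n\to\infty$ afterwards.

The perturbed test function method works instead on a macroscopic time interval, which contains on the order of $1/\ep$ periods. The phase in $W'$ must then be matched exactly, and this is what leads to twisted correctors.

\subsection{Strategy for the ergodicity}

The averages of $w_{p,L}(\tau,\cdot)$ over all unit cubes are close to a single number $a(\tau)$. The jumps of $\I$ into a fixed unit cube therefore pull the solution towards $a(\tau)$, and keep it at a bounded distance from the solution $m$ of a linear ordinary differential equation. Time periodicity then makes $m$ additive on the integers up to a bounded error.

\section{Viscosity solutions of non-local equations}\label{secvisc}

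\subsection{Definition and test functions}

Let $F(t,x,u,p,L)$ be continuous, and non-decreasing in $L$. We use the same notion of solution as \cite{mp}; see also \cite{s,bi}.

\begin{de}\label{def}
A function $u\in USC_b$ is a \emph{subsolution} of $\p_tu=F(t,x,u,\nabla_xu,\I[u])$ if the following holds. Whenever $P_0=(t_0,x_0)$, $0<\rho<t_0$, $r>0$, $\phi$ is $C^2$ near the closure of $Q_{\rho,r}(P_0)$, and $u-\phi$ attains its maximum over $Q_{\rho,r}(P_0)$ at $P_0$, we have
\[
\p_t\phi(P_0)\le F\big(P_0,u(P_0),\nabla_x\phi(P_0),\I^{1,r}[\phi(t_0,\cdot),x_0]+\I^{2,r}[u(t_0,\cdot),x_0]\big).
\]
\emph{Supersolutions} in $LSC_b$ are defined with minima and the opposite inequality. A \emph{solution} is a function in $C_b$ that is both.
\end{de}

Two operations can be carried out on viscosity solutions exactly as on smooth ones, by applying them to the test functions. One is the subtraction of a $C^2$ function that is bounded on strips. The other is a translation or dilation of the variables, for which we use the homogeneity of $\mu$:
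\begin{equation}\label{scale}
\I[U(\xi+\ep\,\cdot)](y)=\ep\,\I[U](\xi+\ep y).
\end{equation}

It is also standard that global test functions suffice (compare \cite{bi}). We use the following form, proved in the Appendix.

\begin{lem}[Global test functions]\label{global}
Let $u\in USC_b$ and $M>\sup_{[0,T]\times\R^N}u$. Let $\phi$ test $u$ at $P_0$ as in Definition \ref{def}, with $t_0+\rho<T$. Then there are functions $\phi_j\in C^2([0,T]\times\R^N)$, with the same first derivatives as $\phi$ at $P_0$, such that
\begin{equation}\label{touch}
\phi_j(P_0)=u(P_0),\qquad \phi_j>u\ \text{elsewhere},\qquad \phi_j=M\ \text{for $|x|$ large},
\end{equation}
and $\I[\phi_j(t_0,\cdot)](x_0)\to\I^{1,r}[\phi(t_0,\cdot),x_0]+\I^{2,r}[u(t_0,\cdot),x_0]$ as $j\to\infty$.
\end{lem}

\subsection{Comparison and existence}

These are the two results that we quote.

\begin{prop}[Semilinear equations; see \cite{imbert,jk}]\label{comp}
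Let $f(t,x,u)$ and $v_0(x)$ be bounded and Lipschitz continuous. If $u\in USC_b$ is a subsolution and $v\in LSC_b$ is a supersolution of $\p_tu=\I[u]+f(t,x,u)$, and if $u(0,\cdot)\le v_0\le v(0,\cdot)$, then $u\le v$. The equation has a unique solution in $C_b$ with initial datum $v_0$.
\end{prop}

\begin{prop}[The limit equation; {\cite[Proposition 3]{imr}}]\label{compeff}
Let $\Hb$ be continuous, and non-decreasing in $L$, and let $u_0\in W^{2,\infty}(\R^N)$. If $u\in USC_b$ is a subsolution and $v\in LSC_b$ is a supersolution of the equation in \eqref{ueff}, and if $u(0,\cdot)\le u_0\le v(0,\cdot)$, then $u\le v$.
\end{prop}

Proposition \ref{comp} gives the existence and uniqueness of $u^\ep$ and of $w_{p,L}$. It also gives, with $C$ independent of $\ep$,
\begin{equation}\label{barrier}
|u^\ep(t,x)-u_0(x)|\le Ct,\qquad |w_{p,L}(\tau,y)-L\tau|\le K\tau.
\end{equation}
For the second bound, compare with $(L\pm K)\tau$. For the first, let $u_0^\delta$ be a mollification of $u_0$. By (H4) we can choose $C\ge K+\sup_\delta\|\I[u_0^\delta]\|_\infty$. We compare with $u_0^\delta\pm(\|u_0^\delta-u_0\|_\infty+Ct)$ and let $\delta\to0$.

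\subsection{Stability of the cell problem}

The next result will give both the convergence of $u^\ep$ and the continuity of $\Hb$.

\begin{prop}[Stability]\label{stab}
Let $\ell_j,\Phi_j\in C(\R^N)$ satisfy $\sup_j\|\ell_j\|_\infty<\infty$, and assume that $\ell_j\to L$ and $\Phi_j(y)\to p\cdot y$ locally uniformly. Let $v_j\in C_b$ solve
\begin{equation}\label{vj}
\p_\tau v_j=\I[v_j]+\ell_j(y)-W'(v_j+\Phi_j(y))+\sigma(\tau,y).
\end{equation}
If $v_j(0,\cdot)\le0$ for all $j$, then $(v_j-w_{p,L})^+\to0$ locally uniformly in $\R^+\times\R^N$. If $v_j(0,\cdot)\ge0$ for all $j$, the same holds for $(w_{p,L}-v_j)^+$.
\end{prop}

\begin{proof}
The errors
\[
e_j(y)=|\ell_j(y)-L|+\sup_{s\in\R}|W'(s+\Phi_j(y))-W'(s+p\cdot y)|
\]
are bounded by a constant $A>0$ and tend to $0$ locally uniformly. Fix a smooth function $\chi:\R^N\to[0,1]$ equal to $0$ in $B_{1/2}$ and to $1$ outside $B_1$, and let $\kappa=1+\|\I[\chi]\|_\infty$. For $R>0$ define
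\[
b(\tau,y)=Ae^{(\Lambda+2)\tau}\left(\chi\Big(\frac yR\Big)+\frac\kappa R\right).
\]
By \eqref{scale}, $|\I[b]|\le b$. Moreover $b\ge A\kappa/R$ everywhere and $b\ge A$ for $|y|\ge R$, so that $e_j\le b$ for $j$ large. For such $j$, the function $v=v_j-b$ satisfies, in the viscosity sense,
\[
\p_\tau v-\I[v]-L+W'(v+p\cdot y)-\sigma\le \I[b]-\p_\tau b+\Lambda b+e_j\le0.
\]
If $v_j(0,\cdot)\le0$, Proposition \ref{comp} applied to \eqref{w} gives $v_j\le w_{p,L}+b$. On $[0,T]\times B_{R/2}$ we have $b\le Ae^{(\Lambda+2)T}\kappa/R$. We conclude by letting $j\to\infty$ and then $R\to\infty$. For the second assertion, use $v_j+b$ in the same way.
\end{proof}

\section{The proof of convergence}\label{secconv}

In this section we take Theorem \ref{ergodic} for granted and prove Theorem \ref{convergence}.

\step{Step 1: Reduction to one inequality}
Consider the half-relaxed limits of Barles and Perthame \cite{bp},
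\[
u^+(P)=\limsup_{\ep\to0,\ P'\to P}u^\ep(P'),\qquad u^-(P)=\liminf_{\ep\to0,\ P'\to P}u^\ep(P').
\]
By \eqref{barrier}, $u^+\in USC_b$, $u^-\in LSC_b$ and $u^\pm(0,\cdot)=u_0$. We shall prove that $u^+$ is a subsolution and $u^-$ a supersolution of \eqref{ueff}. Proposition \ref{compeff} then gives $u^+\le u^-$. Hence $u^+=u^-$ is the unique solution $u^0$, and $u^\ep\to u^0$ locally uniformly.

Fix $P_0=(t_0,x_0)$ with $0<t_0<T$, and a number $M$ such that $u^\ep\le M-1$ on $[0,T]\times\R^N$ for all $\ep$. By Lemma \ref{global} and the continuity of $\Hb$, the subsolution property reduces to the following claim: if $\phi\in C^2([0,T]\times\R^N)$ satisfies \eqref{touch} with $u=u^+$, then
\begin{equation}\label{goal}
\p_t\phi(P_0)\le\Hb(p,L),\quad\text{where }p=\nabla_x\phi(P_0),\quad L=\I[\phi(t_0,\cdot)](x_0).
\end{equation}

From now on $\ep\to0$ along a sequence for which $u^\ep(P'_\ep)\to u^+(P_0)$ for some points $P'_\ep\to P_0$. Let $d_\ep$ be the supremum of $u^\ep-\phi$ over $[0,T]\times\R^N$, so that $\liminf d_\ep\ge0$. Since $u^\ep-\phi\le-1$ for $|x|$ large, for small $\ep$ this supremum is attained at a point $(t_\ep,x_\ep)$ of a fixed compact set. At any limit of these points we have $u^+\ge\phi$. Therefore $(t_\ep,x_\ep)\to P_0$.

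\step{Step 2: Going back $n$ periods}
Fix an integer $n\ge1$ and write
\[
t_\ep=s_\ep+\ep\tau_\ep,\qquad x_\ep=\xi_\ep+\ep y_\ep,
\]
with $(s_\ep,\xi_\ep)\in\ep\Z\times\ep\Z^N$ and $(\tau_\ep,y_\ep)\in[n,n+1)\times[0,1)^N$. Then $(s_\ep,\xi_\ep)\to P_0$, and $s_\ep>0$ for small $\ep$. Choose $\theta_\ep\in[0,1)$ such that
\[
k_\ep=\frac{\phi(s_\ep,\xi_\ep)+d_\ep}{\ep}+\theta_\ep
\]
is an integer, and set
\begin{align*}
\Phi_\ep(y)&=\frac{\phi(s_\ep,\xi_\ep+\ep y)-\phi(s_\ep,\xi_\ep)}{\ep},\\
v_\ep(\tau,y)&=\frac{u^\ep(s_\ep+\ep\tau,\xi_\ep+\ep y)}{\ep}-k_\ep-\Phi_\ep(y)\\
&=\frac{u^\ep(s_\ep+\ep\tau,\xi_\ep+\ep y)-\phi(s_\ep,\xi_\ep+\ep y)-d_\ep}{\ep}-\theta_\ep.
\end{align*}
We have $u^\ep\le\phi+d_\ep$ on $[0,T]\times\R^N$, with equality at $(t_\ep,x_\ep)$. The second expression for $v_\ep$ thus shows that $v_\ep(0,\cdot)\le0$ and that
\begin{equation}\label{lower}
v_\ep(\tau_\ep,y_\ep)=\frac{\phi(t_\ep,x_\ep)-\phi(s_\ep,x_\ep)}{\ep}-\theta_\ep\ge\tau_\ep\,\p_t\phi(P_0)-1+o(1).
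\end{equation}

\step{Step 3: Comparison with the cell problem}
By \eqref{scale} and the periodicity of $W'$ and $\sigma$, the function $U=v_\ep+\Phi_\ep$ solves $\p_\tau U=\I[U]-W'(U)+\sigma(\tau,y)$. As $\Phi_\ep$ is bounded and $C^2$, it follows that $v_\ep\in C_b$ solves \eqref{vj} with phase $\Phi_\ep$ and forcing
\[
\ell_\ep(y)=\I[\Phi_\ep](y)=\I[\phi(s_\ep,\cdot)](\xi_\ep+\ep y).
\]
Since $\phi$ is $C^2$ and constant for $|x|$ large, $\I[\phi]$ is bounded and continuous on $[0,T]\times\R^N$. Hence the $\ell_\ep$ are uniformly bounded and converge locally uniformly to $L$. Also $\Phi_\ep(y)\to p\cdot y$ locally uniformly. The points $(\tau_\ep,y_\ep)$ stay in a compact set, so Proposition \ref{stab} and \eqref{erg} give
\begin{equation}\label{upper}
v_\ep(\tau_\ep,y_\ep)\le w_{p,L}(\tau_\ep,y_\ep)+o(1)\le\tau_\ep\Hb(p,L)+C_0+o(1).
\end{equation}

\step{Step 4: Conclusion}
Combining \eqref{lower} and \eqref{upper}, dividing by $\tau_\ep\ge n$ and letting $\ep\to0$, we obtain
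\[
\p_t\phi(P_0)-\Hb(p,L)\le\frac{C_0+1}{n}.
\]
Since $n$ is arbitrary, \eqref{goal} follows.

The proof for $u^-$ is symmetric. One applies Lemma \ref{global} to $-u^-$, takes for $d_\ep$ the minimum of $u^\ep-\phi$, chooses $\theta_\ep\in(-1,0]$, and uses the second assertion of Proposition \ref{stab}. This proves Theorem \ref{convergence}.\qed

\section{The proof of ergodicity}\label{secerg}

We now prove Theorem \ref{ergodic}. Write $w=w_{p,L}$. By (H2), adding an integer to a solution of the equation in \eqref{w} gives another solution.

\step{Step 1: Averages over unit cubes}
Let $k\in\Z^N$ and let $\alpha\in[0,1)$ be the fractional part of $p\cdot k$. The function $w(\tau,y+k)+\alpha$ solves the equation in \eqref{w} with initial value $\alpha$. By comparison it lies between $w$ and $w+1$, and so
\[
|w(\tau,y+k)-w(\tau,y)|\le1.
\]
Let $D=[2,3)^N$. Every translate of $D$ can be cut into finitely many pieces whose translates by suitable integer vectors partition $D$. Hence the average of $w(\tau,\cdot)$ over any translate of $D$ differs by at most $1$ from its average over $D$. The latter is continuous in $\tau$, so it stays within distance $1$ of some smooth function $a(\tau)$. Thus
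\begin{equation}\label{avg}
\left|\int_Dw(\tau,y+z)\,dz-a(\tau)\right|\le2\qquad\text{for all }\tau\ge0,\ y\in\R^N.
\end{equation}

\step{Step 2: Oscillations in space}
By (H1) there is $c>0$ such that $\mu(dz)\ge c\,dz$ on $D$. Define $m(\tau)$ by
\[
m'=L+c\,(a-m),\qquad m(0)=0.
\]
We claim that
\begin{equation}\label{osc}
|w(\tau,y)-m(\tau)|\le C_1:=2+K/c\qquad\text{for all }\tau\ge0,\ y\in\R^N.
\end{equation}
The function $\psi(y)=(1+|y|^2)^{1/4}$ has bounded second derivatives and satisfies $|\psi(y+z)-\psi(y)|\le|z|^{1/2}$. For $T,\delta>0$, the function
\[
w(\tau,y)-m(\tau)-\delta\psi(y)-\frac\delta{T-\tau}
\]
attains its maximum over $[0,T)\times\R^N$ at some point $(\bar\tau,\bar y)$. If $\bar\tau=0$, the maximum is negative. Suppose that $\bar\tau>0$. By maximality,
\[
q(z):=w(\bar\tau,\bar y+z)-w(\bar\tau,\bar y)\le\delta|z|^{1/2}.
\]
On $\{|z|>1\}$, which contains $D$, the measure $\mu-c\mathbf 1_D\,dz$ is non-negative and integrates $|z|^{1/2}$. The subsolution inequality with $r=1$, followed by \eqref{avg}, therefore gives
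\begin{align*}
m'(\bar\tau)&\le L+K+C\delta+\int_{|z|>1}q(z)\,\mu(dz)\\
&\le L+K+C'\delta+c\int_Dq(z)\,dz\\
&\le L+K+C'\delta+c\,\big(a(\bar\tau)+2-w(\bar\tau,\bar y)\big),
\end{align*}
where $C$ and $C'$ depend only on $\mu$. By the equation for $m$, this means that $w(\bar\tau,\bar y)-m(\bar\tau)\le C_1+C'\delta/c$. In both cases the maximum is at most $C_1+C'\delta/c$. Letting $\delta\to0$ gives $w-m\le C_1$, since $T$ is arbitrary. The bound $m-w\le C_1$ follows in the same way from the supersolution inequality.

\step{Step 3: Oscillations in time}
Let $n\ge1$ be an integer and let $C_2=C_1+1$. By \eqref{osc}, $w(n,\cdot)$ lies between two integers $k^-\le k^+$ of the interval $[m(n)-C_2,m(n)+C_2]$. By (H3), $w(n+\tau,y)$ solves the equation in \eqref{w}. Comparing it with $w+k^\pm$, we get
\begin{equation}\label{add}
|w(n+\tau,y)-w(\tau,y)-m(n)|\le C_2\qquad\text{for all }\tau\ge0,\ y\in\R^N.
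\end{equation}
Iteration gives $|w(jn,0)-j\,m(n)|\le jC_2$ for all integers $j\ge1$. Exchanging $j$ and $n$ and dividing by $jn$, we find
\[
\left|\frac{m(n)}n-\frac{m(j)}j\right|\le\frac{C_2}n+\frac{C_2}j.
\]
Hence $m(j)/j$ converges to a limit $\lambda$, and $|m(n)-\lambda n|\le C_2$.

By \eqref{osc} and \eqref{barrier} we have $|\lambda-L|\le K$, and so $|w(\tau,y)-\lambda\tau|\le2K$ for $0\le\tau\le1$. Together with \eqref{add}, this proves \eqref{erg} with $\Hb(p,L)=\lambda$ and $C_0=2C_2+2K$. This constant does not depend on $(p,L)$, and clearly only one number can satisfy \eqref{erg}.

\step{Step 4: Properties of the effective Hamiltonian}
By \eqref{erg}, $\Hb$ is the uniform limit, as $n\to\infty$, of the functions $(p,L)\mapsto w_{p,L}(n,0)/n$. These are non-decreasing in $L$ by comparison. They are continuous by Proposition \ref{stab}, applied with $\ell_j\equiv L_j$ and $\Phi_j(y)=p_j\cdot y$ when $(p_j,L_j)\to(p,L)$. Both properties pass to $\Hb$, and Theorem \ref{ergodic} is proved.\qed

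\section{Appendix}

\begin{proof}[Proof of Lemma \ref{global}]
We may assume that $\phi(P_0)=u(P_0)$. We first choose smooth, uniformly bounded functions $h_j>u$ on $[0,T]\times\R^N$ that converge pointwise to $u$ and equal $M$ for $|x|\ge j+1$. To build them, note that the Lipschitz functions
\[
u_j(P)=\sup_{P'\in[0,T]\times\R^N}\big(u(P')-j|P-P'|\big)
\]
decrease to $u$. Approximate $u_j+1/j$ within $1/(2j)$ by a smooth function, and join it to the constant $M$ by a cut-off in the region $j\le|x|\le j+1$.

Let $Q=Q_{\rho,r}(P_0)$. Take $\zeta_j\in C_c^\infty(Q)$ with $0\le\zeta_j\le1$, $\zeta_j=1$ on $Q_{\rho/2,r/2}(P_0)$, and $\zeta_j\to1$ pointwise in $Q$. Then
\[
\phi_j(P)=\zeta_j(P)\left(\phi(P)+\frac{|P-P_0|^2}{j}\right)+\big(1-\zeta_j(P)\big)h_j(P)
\]
satisfies \eqref{touch} and has the same first derivatives as $\phi$ at $P_0$. For $|z|<r/2$, the difference $(\phi_j-\phi)(t_0,x_0+z)$ equals $|z|^2/j$. On $\{|z|\ge r/2\}$ the measure $\mu$ is finite, and $\phi_j(t_0,x_0+z)$ is uniformly bounded. It converges to $\phi(t_0,x_0+z)$ if $|z|<r$ and to $u(t_0,x_0+z)$ otherwise. The last assertion follows by dominated convergence.
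\end{proof}

\end{document}
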